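\documentclass[pra,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{Supervised binary classification of weighted graphs\\ with a provable quantum advantage from two Ising layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Here we determine how many layers of Ising gates a quantum-enhanced support vector machine needs in order to outperform all efficient classical classifiers of weighted graphs.
We use the graph encoding that Zalivako \emph{et al.} ran with one layer on up to five trapped ions.
Its one-layer kernel can be estimated classically.
We prove that with two layers, separated by one global rotation, kernel values above $0.99$ cannot be efficiently distinguished classically from values below $0.01$, under the decisional Diffie--Hellman assumption.
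Assuming also the hardness of learning with errors, we construct graphs labeled by their Ising ground states on which the two-layer classifier reaches $100\%$ training accuracy and arbitrarily small test error, while no efficient classical learner does noticeably better than guessing.
Two layers are therefore necessary and sufficient.
The proof also shows that one Ising layer, one global rotation, and a measurement suffice to compute discrete logarithms.
The graphs have polynomial size, but the degree of the polynomial is far too large for experiments.
\end{abstract}

\maketitle

\section{Introduction}

Quantum processors can now run small versions of many algorithms, and it is important to know which of these algorithms would give an advantage on a larger device.
For trapped ions~\cite{Bruzewicz}, the natural candidates consist of a few layers of M\o{}lmer--S\o{}rensen (MS) gates~\cite{MS}, which provide Ising interactions between arbitrary pairs of qubits.
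One proposed application is the quantum-enhanced support vector machine (SVM), whose kernel is the overlap of two data-dependent states~\cite{Havlicek,Schuld}.
Liu, Arunachalam, and Temme proved that such a classifier can outperform all efficient classical learners if discrete logarithms are hard~\cite{Liu}.
Their encoding, however, contains Shor's algorithm.
Such algorithms can be parallelized to constant depth with fan-out gates or measurement feedback~\cite{Hoyer,Takahashi,Wu}, but these results do not say at which depth a given native encoding becomes useful.

Zalivako \emph{et al.}~\cite{Zalivako} introduced a native encoding of weighted graphs, modeled on the quantum approximate optimization algorithm (QAOA)~\cite{Farhi}.
With one MS layer, they classified rings of three to five vertices by their Ising ground states with $100\%$ accuracy, and they suggested adding further layers.
One-layer kernels of this type are classically easy, and a related two-layer kernel was conjectured to be hard~\cite{Havlicek}.
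Later work found classical algorithms for several special cases: two-layer kernels with product-form couplings~\cite{Egginger}, output probabilities of constant-depth circuits~\cite{Coudron}, and two-layer QAOA energies on planar graphs~\cite{Bravyi}.
The known hardness results at one or two layers concern exponentially precise expectation values~\cite{Hadfield}, sampling with multiplicative error~\cite{FarhiHarrow,Abolins}, or sampling under average-case conjectures about the circuits themselves~\cite{BMS}.
None of them covers a kernel estimated from polynomially many shots.

Here we prove that the second layer already gives a superpolynomial advantage under standard cryptographic assumptions.
First, the two-layer kernel is hard to estimate even to a constant additive error (Theorem~\ref{thm:kernel}).
Second, an SVM with this kernel solves a ground-state classification problem on which efficient classical learners can only guess (Theorem~\ref{thm:learning}).
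To our knowledge, these are the first such results for a two-layer encoding with pairwise interactions, and the number of layers is optimal.
Both follow from a one-layer circuit whose outcomes reveal discrete logarithms (Theorem~\ref{thm:sampling}).
We use the same graph in both layers, no local fields, no intermediate measurements, and one mixing angle for all qubits.

\section{Quantum-enhanced SVM}
\label{sec:svm}

We first fix the classifier and the encoding, following Refs.~\cite{Havlicek,Zalivako}.
Given training graphs ${\bf g}_1,\dots,{\bf g}_L$ with labels $l_i=\pm1$ and a kernel matrix $K_{ij}=K({\bf g}_i,{\bf g}_j)$, the SVM solves
\begin{equation}\label{eq:svm}
 \frac12\sum_{i,j}\alpha_i\alpha_jl_il_jK_{ij}-\sum_i\alpha_i\to\min,
 \qquad 0\le\alpha_i\le C,\qquad \sum_i\alpha_il_i=0 .
\end{equation}
It labels a graph ${\bf g}$ by the sign of $\sum_j\alpha_jl_jK({\bf g},{\bf g}_j)+b$.
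Here $b$ is the average of $l_i-\sum_j\alpha_jl_jK_{ij}$ over the support vectors, that is, over $i$ with $\alpha_i>0$.

A graph is a real symmetric $n\times n$ matrix ${\bf g}$ with zero diagonal.
Its Ising Hamiltonian and its MS layer are
\begin{equation}
 {\cal H}_{\bf g}=\sum_{j<k}g_{jk}\sigma_z^j\sigma_z^k,\qquad
 V_\gamma({\bf g})=\prod_{j<k}\exp\left(-i\gamma\widetilde g_{jk}\sigma_x^j\sigma_x^k\right),
\end{equation}
where $\widetilde{\bf g}={\bf g}/\max_{jk}|g_{jk}|$.
The encoding of Ref.~\cite{Zalivako} and its two-layer extension are
\begin{equation}\label{eq:enc}
 \ket{\psi_1({\bf g})}=V_{\gamma_1}({\bf g})\ket{0}^{\otimes n},\qquad
 \ket{\psi_2({\bf g})}=V_{\gamma_2}({\bf g})\,e^{-i\beta\sum_j\sigma_z^j}\ket{\psi_1({\bf g})} .
\end{equation}
For $d=1,2$, the kernel $K_d({\bf g},{\bf g}')=|\langle\psi_d({\bf g})|\psi_d({\bf g}')\rangle|^2$ is the probability of the all-zeros outcome when one encoding circuit is followed by the inverse of the other.

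From now on we work in the Hadamard-rotated basis.
There the initial state is $\ket{+}^{\otimes n}$, the layer is $\exp(-i\gamma{\cal H}_{\widetilde{\bf g}})$, and the mixer is $U=\exp(-i\beta\sum_j\sigma_x^j)$.
We write a state as a function $\Psi$ of the spin configuration, with $\|\Psi\|^2$ equal to the uniform average of $|\Psi|^2$.

The one-layer overlap is the average of $\exp[i\gamma_1({\cal H}_{\widetilde{\bf g}}(s)-{\cal H}_{\widetilde{\bf g}'}(s))]$ over $s\in\{\pm1\}^n$.
By Hoeffding's inequality, $O(\epsilon^{-2}\log\epsilon^{-1})$ random configurations give $K_1$ within $\epsilon$ with probability $1-\epsilon$.
Hence polynomially many shots of $K_1$ can be simulated classically with any inverse-polynomial error.
This observation is well known~\cite{Havlicek,Egginger}.

\section{Supervised classification of weighted graphs}
\label{sec:task}

Here we describe the data behind our graphs.
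Let $N=2r+1$, where $N$ and $r$ are odd primes and $r$ has $\lambda$ bits.
Let $\eta\in\Z_N^*$ have order $r$, and let $\log Y$ denote the discrete logarithm of $Y\in\langle\eta\rangle$ to base $\eta$.
We make two assumptions about an efficiently generated family of pairs $(N,\eta)$.
Both refer to classical polynomial-time distinguishers that know $(N,\eta)$.

\emph{Decisional Diffie--Hellman (DDH)}~\cite{Boneh}.
For uniform $\tau,\rho,\rho'\in\Z_r$, the triples $(\eta^\tau,\eta^\rho,\eta^{\tau\rho})$ and $(\eta^\tau,\eta^\rho,\eta^{\rho'})$ are indistinguishable.

\emph{Learning with errors (LWE)}~\cite{RegevLWE}.
There are $m,B\le{\rm poly}(\lambda)$ and an efficiently samplable noise distribution on the integers in $[-B,B]$ with the following property.
For a uniform secret $a\in\Z_r^m$, polynomially many samples $(c_1,\dots,c_m,\sum_ic_ia_i+\zeta)$, with uniform $c_i\in\Z_r$ and independent noise $\zeta$, are indistinguishable from uniform.
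The usual choice is a truncated discrete Gaussian with $m$ a large power of $\lambda$, which is LWE with a subexponential modulus-to-noise ratio.
Only Theorem~\ref{thm:learning} uses this assumption.

A dataset is specified by uniform secrets $\tau,\rho_i,a_i\in\Z_r$, $i=1,\dots,m$.
Its public key is an ElGamal encryption~\cite{ElGamal} of the elements $\eta^{a_i}$:
\begin{equation}\label{eq:key}
 Y_0=\eta^\tau,\qquad Y_i=\eta^{\rho_i},\qquad Y_i'=Y_i^\tau\eta^{a_i}.
\end{equation}
To draw a data point, we choose a uniform label $l=\pm1$, uniform $c_1,\dots,c_m$, and noise $\zeta$.
We then fix $c_0\in\Z_r$ so that the \emph{syndrome} of ${\bf c}=(c_0,\dots,c_m)$ satisfies
\begin{equation}\label{eq:syndrome}
 v({\bf c}):=c_0-\sum_{i=1}^mc_ia_i\equiv\zeta+\frac{1-l}{2}\cdot\frac{r-1}{2}\pmod r .
\end{equation}
At most $4B+2$ syndromes occur.
For large $\lambda$, we have $l=+1$ exactly when $v({\bf c})$ has a representative in $(-r/4,r/4)$.
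The learner receives the graph ${\bf g}({\bf c})$ built in Sec.~\ref{sec:circuit}.
Two marked spins of this graph are parallel in all ground states if $l=+1$, and antiparallel in all ground states if $l=-1$.

An Ising layer can apply only quadratic phases, so we next express the syndrome by a quadratic form.
Put $\ee(t)=e^{2\pi it}$, and let $\dist(t)$ be the distance from $t$ to $\Z$.
Take any list of \emph{bases} in $\langle\eta\rangle$ that includes $\eta$.
Let $y_1,\dots,y_D\in\{1,\dots,N-1\}$ consist of $N-1$ and the residues $y_{(Y,j)}=Y^{2^j}$ for every base $Y$ and $0\le j<\lambda$.
For each of the $2r$ characters $\chi$ of $\Z_N^*$, define $\kappa^\chi\in[0,1)^D$ and $k_\chi\in\Z_r$ by
\begin{equation}
 \chi(y_i)=\ee(-\kappa_i^\chi),\qquad \chi(\eta)=\ee(-k_\chi/r).
\end{equation}
Then $\kappa^\chi_{(Y,j)}\equiv2^jk_\chi\log Y/r\pmod1$, and each value of $k_\chi$ occurs twice.

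Distinct characters satisfy $\dist(\kappa_i^\chi-\kappa_i^{\chi'})\ge1/4$ for some $i$.
Indeed, if $k_\chi=k_{\chi'}$, they differ at $N-1$.
Otherwise, fewer than $\lambda$ doublings of $(k_\chi-k_{\chi'})/r$ bring it to distance at least $1/4$ from $\Z$.

\begin{lemma}\label{lem:form}
Given $c\in\Z_r$ and bases $Y,Y'$, one can compute in polynomial time a quadratic form $Q_{c,Y,Y'}$ on $\mathbb R^D$, whose coefficients have absolute sum at most $4\lambda^3$, such that
\begin{equation}
 Q_{c,Y,Y'}(p)\equiv c\,k_\chi^2\log Y\log Y'/r\pmod1
 \qquad\text{for all $\chi$ and all }p\in\kappa^\chi+\Z^D .
\end{equation}
\end{lemma}

\begin{proof}
Let $[c,Y]$ be the sum of the coordinates $p_{(Y,j)}$ over the positions $j$ of the nonzero binary digits of $c\bmod r$.
On $\kappa^\chi+\Z^D$ it equals $ck_\chi\log Y/r$ modulo 1.
Put $A_j=[2^jc,Y]$ and $r_j=\lfloor r/2^j\rfloor$, so that $r_j-2r_{j+1}$ is the $j$-th binary digit of $r$.
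The linear forms
\[
 d_j=2A_j-A_{j+1},\qquad d=\sum_{j<\lambda}(r_j-2r_{j+1})A_j
\]
take integer values on $\kappa^\chi+\Z^D$.
Moreover, $d+\sum_{j<\lambda}r_{j+1}d_j$ telescopes to $rA_0$, which is an integer congruent to $ck_\chi\log Y$ modulo $r$.
Therefore
\[
 Q_{c,Y,Y'}:=d\,[1,Y']+\sum_{j<\lambda}d_j\,[r_{j+1},Y']\equiv(rA_0)\,k_\chi\log Y'/r\pmod 1
\]
has the required value.
It is a signed sum of at most $4\lambda$ products of two brackets, which gives the coefficient bound.
\end{proof}

We say that a quadratic form $Q$ \emph{represents} $v\in\Z_r$ if $Q(p)\equiv vk_\chi^2/r\pmod1$ for all $\chi$ and all $p\in\kappa^\chi+\Z^D$.
With $\eta$ and the elements~\eqref{eq:key} as bases, the form
\begin{equation}\label{eq:Qc}
 Q_{\bf c}=Q_{c_0,\eta,\eta}+\sum_{i=1}^m\left(Q_{c_i,Y_0,Y_i}-Q_{c_i,\eta,Y_i'}\right)
\end{equation}
represents $v({\bf c})$.
It is computed without the secrets.

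\section{Two-layer Ising circuit}
\label{sec:circuit}

The first layer and the mixer will prepare a superposition of points $p$ close to the sets $\kappa^\chi+\Z^D$, where $p$ is a \emph{linear} function of the spins.
The second layer can then apply the phase $\ee(Q_{\bf c}(p))$.
These sets are the ones sampled in the algorithms of Kitaev~\cite{Kitaev} and Regev~\cite{RegevFactoring}, and the superposition resembles a grid state~\cite{GKP}.
The task is to prepare it with a single layer.

The accuracy is controlled by an even integer $T\ge8$.
We set
\begin{equation}\label{eq:param}
 M=T^6,\qquad W=T^{44},\qquad \beta=T^{-68},\qquad R=T^{70}.
\end{equation}
The notation $f\lesssim f'$ means $f\le{\rm poly}(D)f'$ for an absolute polynomial.
Note that $D>\lambda$.
Spins are described by variables $u_j=\pm1/2$, the eigenvalues of $\sigma_z^j/2$.

\subsection{Nonlinear phases from the mixer}

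A weak mixer acting on many qubits can apply a phase that is not quadratic.
This is a small-angle analogue of implementing commuting gates by nonadaptive measurements on a graph state~\cite{Shepherd}.

Let $\Phi(X)=\sum_\nu A_\nu\cos2\pi(w_\nu\cdot X+\phi_\nu)$ be a finite sum with $A_\nu>0$.
For each $\nu$, take an even number $n_\nu\in[2\pi A_\nu/\beta,\,2\pi A_\nu/\beta+3]$ of qubits.
Give them the frequency $w_j=w_\nu$ and the offsets $\delta_j=\phi_\nu+1/2\pm\omega_\nu$, with each sign used for half of them and with $\cos2\pi\omega_\nu=2\pi A_\nu/(\beta n_\nu)$.
We call these qubits a \emph{bank} for $\Phi$.
By construction,
\begin{equation}\label{eq:bank}
 -\beta\sum_j\cos2\pi(w_j\cdot X+\delta_j)=2\pi\Phi(X)\qquad\text{for all }X.
\end{equation}

\begin{lemma}\label{lem:bank}
For a bank of $n_\Phi$ qubits and any $X$, the mixer multiplies the state $\ee\big(\sum_ju_j(w_j\cdot X+\delta_j)\big)$ by $\ee(\Phi(X))$, up to an error of norm at most $\beta\sqrt{2n_\Phi}$.
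\end{lemma}

\begin{proof}
In the one-qubit state $\ee(\varphi u)$, the expectation of $e^{-i\beta\sigma_x}$ is $\cos\beta-i\sin\beta\cos2\pi\varphi$.
This differs from $e^{-i\beta\cos2\pi\varphi}$ by at most $\beta^2$.
By Eq.~\eqref{eq:bank}, the expectation of the whole mixer is within $n_\Phi\beta^2$ of $\ee(\Phi(X))$.
The squared error is therefore at most $2n_\Phi\beta^2$.
\end{proof}

We use banks for two functions.
The first performs modular exponentiation.
For $x\in\Z^D$, put $\Gamma(x)=\prod_iy_i^{x_i+W}\in\Z_N^*$.

\begin{lemma}\label{lem:arith}
In time ${\rm poly}(D,T)$ one can compute a function $\Phi$ of the above form on $\mathbb R^D$, with $\lesssim T^{88}$ terms, frequencies in $[0,70]^D$, and $\sum_\nu A_\nu\lesssim T^{66}$, such that for $x\in\Z^D$ and $\xi\in\mathbb R^D$
\begin{gather}
 \dist\big(\Phi(x)-\Gamma(x)/N\big)\le1/T\qquad\text{if }\max_i|x_i|\le W,\label{eq:value}\\
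 |\Phi(x+\xi)-\Phi(x)|\lesssim T^{66}|\xi|^{70},\qquad
 |\nabla\Phi(x+\xi)|\lesssim T^{66}|\xi|^{69}.\label{eq:flat}
\end{gather}
\end{lemma}

The second function is the truncated Fourier series of a parabola,
\begin{equation}\label{eq:G}
 G(\theta)=\frac{M}{2\pi^2}\sum_{h=1}^{M^2}\frac{(-1)^h}{h^2}\cos2\pi h\theta
 =\frac{M\theta^2}{2}-\frac{M}{24}+O(1/M)\qquad(|\theta|\le1/2).
\end{equation}
A bank for $G$ converts a frequency into a measurable spin sum.
We call it a \emph{lens}, by analogy with the focusing of a kicked rotor~\cite{Averbukh}.
It has $O(M/(\beta h^2))$ qubits of frequency $h$, and $O(T^{74})$ qubits in total.
Its spin sum $x=\sum_jw_ju_j$ is an integer, because each frequency occurs an even number of times.

\begin{lemma}\label{lem:lens}
Let a lens be in the state $\ee\big(\vartheta x+x^2/(2M)+\sum_j\delta_ju_j\big)$, with any real $\vartheta$.
After the mixer, a measurement gives $\dist(\vartheta+x/M)\le T^{-2}$ with probability $1-O(T^{-2})$.
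\end{lemma}

Lemmas~\ref{lem:arith} and~\ref{lem:lens} are proved in Appendix~\ref{app:banks}.

\subsection{The first layer}

The first layer acts on three groups of qubits.
\begin{enumerate}
\item The \emph{arithmetic bank} is a bank for the function $\Phi$ of Lemma~\ref{lem:arith}.
It has $\lesssim T^{134}$ qubits and the spin sum $P=\sum_jw_ju_j\in\mathbb R^D$.
\item There are $D$ lenses, with spin sums $x=(x_1,\dots,x_D)\in\Z^D$.
\item There are $D$ \emph{compensators}, with spin sums $z=(z_1,\dots,z_D)\in\Z^D$.
\end{enumerate}
To define a compensator, fix constants $b_1,\dots,b_{35}$ such that
\begin{equation}\label{eq:bh}
 \sum_{h=1}^{35}b_h\sin h\theta=\theta+O(|\theta|^{71})\qquad\text{for all real }\theta .
\end{equation}
They exist because matching the odd derivatives of orders $1,\dots,69$ is a Vandermonde system.
For each $h$, the compensator has a block of qubits whose size is an even integer within $2$ of $R|b_h|\cot(2\beta)/(\pi h)$.
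These qubits have $w_j=h$, and their offset $\delta_j$ is $0$ if $b_h>0$ and $1/2$ otherwise.
The spin sum is again $\sum_jw_ju_j$.

Choose a random $t\in\{0,1\}^D$ such that $\Gamma(t)$ is uniform in $\Z_N^*$.
For this, place the binary digits of a uniform element of $\Z_r$ on the coordinates $(\eta,j)$, a uniform bit on the coordinate of $N-1$, and zeros elsewhere.
Define
\begin{align}
 q(u)&=P\cdot\Big(x+t+\frac zR\Big)+\frac{|x|^2}{2M}+\frac{z\cdot x}{RM}+\frac{|z|^2}{2R}+\sum_j\delta_ju_j,\label{eq:q}\\
 p(u)&=P+\frac xM+z .\label{eq:p}
\end{align}
Then $q$ is quadratic and $p$ is linear in $\lesssim T^{138}$ spins.

\begin{proposition}\label{prop:sampler}
Measure all spins in the state $U\Psi$, where $\Psi=\ee(q(u))$.
Let $\Omega_\chi$ be the event that $\dist(p_i-\kappa_i^\chi)\le2T^{-2}$ for all $i$.
These events are disjoint, and with probability at least $1-1/T$ over $t$,
\begin{equation}\label{eq:sampler}
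 \sum_\chi\Big|\Pr(\Omega_\chi)-\frac1{2r}\Big|\lesssim T^{-1/2}+\frac1r,
 \qquad \E|p|^2\lesssim T^2 .
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app:sampler}.
The first bound comes from the arithmetic bank and the lenses.
It would not suffice alone, because $P$ can be as large as $T^{67}$, and a quadratic form would multiply the error $T^{-2}$ by this size.
The compensators supply an integer vector $z$ that nearly cancels $P+x/M$, by a mechanism similar to spin squeezing~\cite{Kitagawa}.
They also displace the argument of $\Phi$ by $z/R$, which is why we need the flatness~\eqref{eq:flat}.

\subsection{The graph}

Let $Q$ be a quadratic form on $\mathbb R^D$.
Add a reference spin $s_0=\pm1$ and put $u_j=s_0s_j/2$, so that there are $n_0$ spins in total.
Modulo 1 and up to constants, we can write
\[
 q(u)=-\sum_{j<k}\theta_{jk}s_js_k,\qquad Q(p(u))=-\sum_{j<k}\theta'_{jk}s_js_k,
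 \qquad \theta_{jk},\theta_{jk}'\in[0,1).
\]
We store both sets of couplings in one graph at different scales (compare Ref.~\cite{Lloyd}).
Fix an integer $F={\rm poly}(D,T)$ with $F\ge Tn_0^2$, and set
\begin{equation}\label{eq:weights}
 g_{jk}=\frac{\lfloor F\theta'_{jk}\rfloor+\theta_{jk}}{F},\qquad \gamma_1=2\pi F,\qquad\gamma_2=2\pi .
\end{equation}
We add an isolated edge of weight $1$, on which both layers act trivially, so that $\widetilde{\bf g}={\bf g}$.
Call the result ${\bf g}_Q$.

Up to global phases, the first layer applies $\ee(q)$ exactly, and the second applies $\ee(Q(p))$ with error $O(1/T)$.
Omitting the mixer on the reference spin changes the state by at most $\beta$, and every other $\sigma_x^j$ flips only $u_j$.
Thus, in the variables $(s_0,u)$, the state $\ket{\psi_2({\bf g}_Q)}$ is within $O(1/T)$ of $\ee(Q(p))U\Psi$, up to a phase and spectator qubits in $\ket+$.
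Consequently,
\begin{equation}\label{eq:kernelmean}
 K_2({\bf g}_Q,{\bf g}_{Q'})=\big|\E\,\ee\big(Q'(p)-Q(p)\big)\big|^2+O(1/T),
\end{equation}
where the mean is over the measurement in Proposition~\ref{prop:sampler}.
Rounding all weights to $O(\log(DT))$ bits preserves this estimate.

The data graph ${\bf g}({\bf c})$ is ${\bf g}_{Q_{\bf c}}$ together with one more component, which makes the label a ground-state property.
The same public $t$ is used for the whole dataset.
Take a polynomial-size circuit of AND and NOT gates with inputs $(\tau,a,{\bf c})$ that checks $Y_0=\eta^\tau$ and $Y_i'=Y_i^\tau\eta^{a_i}$, and that outputs $(1-l)/2$ as determined by the syndrome.
We turn it into a quadratic energy in the standard way~\cite{Biamonte}.
A gate $e_3=e_1e_2$ contributes $e_1e_2-2(e_1+e_2)e_3+3e_3$, which vanishes when the gate is satisfied and is positive otherwise.
A NOT gate is the substitution $e\to1-e$.
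Linear penalties fix the bits of ${\bf c}$ and require the checks to pass.

The checks determine $\tau$ and $a$ modulo $r$, so zero-energy assignments exist and all have the correct output.
Writing each bit as $(1-s_*s)/2$, with a new reference spin $s_*$, gives an Ising graph without fields.
In all its ground states, the product of $s_*$ and the output spin equals $l$.
These are the two marked spins.
We scale this component to total absolute weight at most $1/(FT)$.
It then stays within $O(1/T)$ of $\ket{+\cdots+}$ up to a phase, and Eq.~\eqref{eq:kernelmean} still holds.

\section{Results}

We summarize the complexity of the kernel in Table~\ref{tab:results}.
Its last row and the classification result both follow from the next estimate, which needs no hardness assumption.

\begin{table}[h]
\begin{tabular}{c|c|c}
Layers & Graphs & Classical estimation to constant additive error\\ \hline
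1 & arbitrary & polynomial time (Sec.~\ref{sec:svm})\\
any fixed number & bounded degree & polynomial time (by Ref.~\cite{Coudron})\\
2 & arbitrary & not in polynomial time under DDH (Theorem~\ref{thm:kernel})
\end{tabular}
\caption{Complexity of the Ising graph kernel.}
\label{tab:results}
\end{table}

\begin{proposition}\label{prop:kernel}
Suppose that $t$ satisfies Eq.~\eqref{eq:sampler}.
Let $Q,Q'$ represent $v,v'$ and have absolute coefficient sums $\lesssim1$.
Then
\begin{equation}\label{eq:delta}
 \big|K_2({\bf g}_Q,{\bf g}_{Q'})-{\bf 1}[v=v']\big|\lesssim T^{-1/2}+1/r .
\end{equation}
\end{proposition}

\begin{proof}
On $\Omega_\chi$, moving $p$ to the nearest point of $\kappa^\chi+\Z^D$ changes $Q'-Q$ by $\lesssim(|p|+1)T^{-2}$.
The mean of this bound is $\lesssim1/T$.
By Eq.~\eqref{eq:sampler}, the mean in Eq.~\eqref{eq:kernelmean} therefore differs by $\lesssim T^{-1/2}+1/r$ from
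\[
 \frac1r\sum_{k\in\Z_r}\ee\big((v'-v)k^2/r\big).
\]
This Gauss sum equals $1$ if $v=v'$ and has modulus $r^{-1/2}$ otherwise.
\end{proof}

Below, $\lambda$ is large, and $T$ is a polynomial in $\lambda$ large enough to make the error in Eq.~\eqref{eq:delta} at most $0.01$.

\begin{theorem}\label{thm:kernel}
Under DDH, no classical randomized polynomial-time algorithm can decide with bounded error, given ${\bf g},{\bf g}'$ and the angles, whether $K_2({\bf g},{\bf g}')\ge0.99$ or $K_2({\bf g},{\bf g}')\le0.01$.
\end{theorem}

\begin{proof}
Given a triple $(Y,Y',Y'')$, use the bases $\eta,Y,Y',Y''$.
The form $Q=Q_{1,\eta,Y''}-Q_{1,Y,Y'}$ represents $v=\log Y''-\log Y\log Y'$, and the zero form represents $0$.
We have $v=0$ for a Diffie--Hellman triple, and $v\neq0$ with probability $1-1/r$ for a uniform one.
By Proposition~\ref{prop:kernel}, an algorithm for $K_2({\bf g}_0,{\bf g}_Q)$ decides whether $v=0$ unless $t$ is exceptional, which has probability at most $1/T$.
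This contradicts DDH.
\end{proof}

\begin{theorem}\label{thm:learning}
Let $\epsilon\ge1/{\rm poly}(\lambda)$ and take $T\ge2/\epsilon$.
Consider $L$ independent training graphs and a test graph of the form ${\bf g}({\bf c})$, each with ${\rm poly}(\lambda)$ vertices and labeled by its ground states.

(a) Estimate each entry of $K_2$ with $O(\log(L/\epsilon))$ shots, round it to $0$ or $1$, and solve problem~\eqref{eq:svm} with $C=3$.
The training accuracy is $100\%$ with probability at least $1-\epsilon-2^{1-L}$.
The test graph is misclassified with probability at most $\epsilon+(4B+3)/L$.
This remains true if each measured all-zeros probability deviates from $K_2$ by up to $0.4$.

(b) Under DDH and LWE, every classical polynomial-time learner labels the test graph correctly with probability at most $1/2+\lambda^{-\omega(1)}$.
This holds even if it knows the public key and $t$, and can request shots of the one-layer kernel on graphs and angles of its choice.

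The probabilities include the choice of the secrets and of $t$.
\end{theorem}

\begin{proof}
(a) By Proposition~\ref{prop:kernel} and Hoeffding's inequality, with probability at least $1-\epsilon$ every rounded entry equals ${\bf 1}[v=v']$, where $v,v'$ are the two syndromes.
Both labels occur in the training set with probability $1-2^{1-L}$.
Assume both events.

The rounded matrix is positive semidefinite, so problem~\eqref{eq:svm} is convex.
Let $S_i$ be the sum of the optimal $\alpha_j$ over the graphs with the same syndrome as ${\bf g}_i$.
All these graphs have label $l_i$.
The optimality conditions give a number $b_0$ such that
\[
 S_i+l_ib_0\ge1\quad\text{if }\alpha_i<C,\qquad S_i+l_ib_0\le1\quad\text{if }\alpha_i>0 .
\]
The first condition excludes $\alpha=0$.
Since $\sum_i\alpha_il_i=0$, there are support vectors of both labels.
The second condition then gives $|b_0|\le1$, and hence $\alpha_i\le2<C$ for every $i$.
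Thus $S_i+l_ib_0\ge1$ for all $i$, with equality on the support vectors.
It follows that $b=b_0$, and that every graph whose syndrome occurs in the training set is labeled correctly.

If the syndrome $v$ has probability $\pi_v$, then the test syndrome is new with probability $\sum_v\pi_v(1-\pi_v)^L\le(4B+2)/L$.
Together with $2^{1-L}\le1/L$, this proves (a).

(b) The graphs are computed efficiently from the public key, $t$, and the vectors ${\bf c}$.
First replace the elements $Y_i'$, one at a time, by independent uniform elements of $\langle\eta\rangle$.
By DDH, this changes the learner's success probability negligibly, since the reduction can choose $a$ and generate the labeled data itself.
The public key is now independent of $a$.
Next replace each value $\sum_ic_ia_i+\zeta$ by an independent uniform residue.
By LWE, the change is again negligible.
The test label is now independent of everything the learner sees, so it succeeds with probability $1/2$.

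Finally, shots of $K_1$ can be simulated with any inverse-polynomial error (Sec.~\ref{sec:svm}).
A non-negligible advantage obtained with them would therefore give one without them.
\end{proof}

\begin{theorem}\label{thm:sampling}
Given $N$, $\eta$, and $Y\in\langle\eta\rangle$, a classical randomized polynomial-time algorithm constructs a graph and angles with the following property.
With probability at least $0.999$, one measurement of the depth-one QAOA state $U\exp(-i\gamma_1{\cal H}_{\bf g})\ket+^{\otimes n}$ yields $\log Y$ after polynomial-time classical processing.
Hence, unless these logarithms can be computed classically in polynomial time, depth-one QAOA on weighted graphs cannot be efficiently sampled classically even within total variation distance $0.99$.
\end{theorem}

\begin{proof}
Use the bases $\eta,Y$ and the graph ${\bf g}_0$.
On $\Omega_\chi$, the vector $p$ gives $2^j\theta$ modulo 1 within $1/32$ for all $j<\lambda$, both for $\theta=k_\chi/r$ and for $\theta=k_\chi\log Y/r$.
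As in Ref.~\cite{Kitaev}, start at $j=\lambda-1$ and repeatedly halve the estimate, each time choosing the branch closer to the next coordinate.
This gives $\theta$ within $2^{-\lambda-4}$, and hence exactly.
We obtain $\log Y$ by division whenever $k_\chi\ne0$.
By Proposition~\ref{prop:sampler}, the failure probability is $\lesssim T^{-1/2}+1/r$.
An approximate sampler would still succeed with probability at least $0.009$, and its answer can be checked.
\end{proof}

\section{Discussion}

The results show where an advantage can arise in the scheme of Ref.~\cite{Zalivako}.
One layer writes the whole Ising spectrum into the phases of a state, but the kernel only averages these phases over uniform spin configurations.
With two layers, the average~\eqref{eq:kernelmean} is over a distribution that is itself hard to sample.
The connectivity also matters.
On rings and other graphs of bounded degree, any fixed number of layers gives a constant-depth circuit, whose output probabilities can be estimated classically~\cite{Coudron}.
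There is no conflict with Ref.~\cite{Egginger}, whose simulation requires couplings of product form.

Our construction has several limitations.
The exponents in Eq.~\eqref{eq:param} were chosen to keep the proof short, and the separation is purely asymptotic.
Theorem~\ref{thm:learning} tolerates a constant error in each kernel entry, but we prove nothing about a constant error rate per gate.
The dataset is engineered, as in Ref.~\cite{Liu}.
The classifier predicts one ground-state correlation from information planted in the rest of the graph, and it does not solve general instances of the NP-hard ground-state problem.

Finally, the mixing angle decreases polynomially with the size of the graph.
We therefore do not settle the conjecture of Ref.~\cite{Havlicek} for general pairwise couplings with Hadamard gates between the layers.
Likewise, Theorem~\ref{thm:sampling} gives additive-error sampling hardness for graphs of unbounded degree, and the degree-three question of Ref.~\cite{Abolins} remains open.

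\section{Conclusion}

We studied the quantum-enhanced SVM with the QAOA-type encoding of weighted graphs.
Its one-layer kernel is classically easy, while its two-layer kernel is hard to estimate to constant accuracy under DDH.
Under DDH and LWE, the two-layer classifier learns a ground-state labeling that no efficient classical learner can predict, using logarithmically many shots per kernel entry.
Under these assumptions, the smallest number of Ising layers at which this kernel gives a superpolynomial learning advantage is exactly two.
Reducing the size of the graphs and reaching a constant mixing angle are the natural next steps.

\section*{Data availability}

This work is theoretical, and no data were generated.

\appendix

\section{Arithmetic bank and lens}
\label{app:banks}

\begin{proof}[Proof of Lemma~\ref{lem:arith}]
The first two steps combine the explicit Chinese remainder theorem~\cite{Bernstein} with the use of logarithms modulo small primes in shallow circuits for iterated multiplication~\cite{Beame,Siu}.
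Braces denote fractional parts.

\emph{Residues.}
For $\max_i|x_i|\le W$, regard $\Gamma=\prod_iy_i^{x_i+W}$ as a positive integer, so that $\Gamma\le N^{2WD}$.
Let $\Lambda$ be the product of the primes $\ell\le J$ that divide none of the $y_i$.
The excluded primes have product at most $N^D$.
By Chebyshev's estimate, some $J=O(WD\lambda)$ gives $\Lambda\ge TN^{2WD}$.

Let $\mu_\ell$ be the inverse of $\Lambda/\ell$ modulo $\ell$, and put $\tau_\ell=\{\mu_\ell\Gamma/\ell\}$.
By the Chinese remainder theorem, $\sum_\ell\tau_\ell-\Gamma/\Lambda$ is an integer.
Its products with $\Lambda/N$ and with $\{\Lambda/N\}$ therefore agree modulo 1, which gives
\begin{equation}
 \frac\Gamma N\equiv\sum_\ell\Big(\{\Lambda\tau_\ell/N\}-\{\Lambda/N\}\tau_\ell\Big)+\{\Lambda/N\}\frac\Gamma\Lambda\pmod1 .
\end{equation}
The last term lies in $[0,1/T]$.
The $\ell$-th summand has modulus at most 1 and depends only on $\Gamma\bmod\ell$.

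\emph{Fourier expansion.}
The logarithm of $\Gamma\bmod\ell$ with respect to a primitive root is an affine function of $x$ modulo $\ell-1$.
Its coefficients can be found by exhaustive search, since $\ell\le J$.
Expand the $\ell$-th summand in the characters of $\Z_{\ell-1}$.
By Parseval's identity and the Cauchy--Schwarz inequality, the coefficients have absolute sum at most $\sqrt\ell$.
On integer points, the sum over $\ell$ thus equals $\sum_\nu C_\nu\ee(w_\nu\cdot x)$ with $w_\nu\in[0,1)^D$.
There are at most $J^2\lesssim T^{88}$ terms, and $\sum_\nu|C_\nu|\le J^{3/2}\lesssim T^{66}$.

\emph{Flattening.}
For $w\in[0,1)^D$, define
\begin{equation}
 E_w(X)=\ee(w\cdot X)\sum_{\substack{j_1,\dots,j_D\ge0\\ j_1+\dots+j_D<70}}\ \prod_{i=1}^D\binom{-w_i}{j_i}\big(\ee(X_i)-1\big)^{j_i}.
\end{equation}
The binomial coefficients have modulus at most 1.
Hence $E_w$ is a sum of $\lesssim1$ plane waves, with absolute coefficient sum $\lesssim1$ and frequencies in $[0,70]^D$.
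At $X=x+\xi$, with $x\in\Z^D$ and $\xi$ small, the untruncated series equals $\ee(-w\cdot\xi)$.
Therefore $E_w(x)=\ee(w\cdot x)$, and all derivatives of $E_w$ of orders $1,\dots,69$ vanish at $x$.

Set $\Phi={\rm Re}\sum_\nu C_\nu E_{w_\nu}$.
It satisfies Eq.~\eqref{eq:value}.
Its derivatives of order 70 are $\lesssim T^{66}$ everywhere, so Taylor's theorem gives Eq.~\eqref{eq:flat}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lens}]
Since $M$ is even, the quadratic Gauss sum gives, for integer $x$,
\[
 \ee\Big(\frac{x^2}{2M}\Big)=\frac{e^{i\pi/4}}{\sqrt M}\sum_k\ee\Big(-\frac{k^2}{2M}+\frac{kx}{M}\Big),
\]
where $k$ runs over any $M$ consecutive integers.
Choose them so that $\theta_k=\vartheta+k/M\in[-1/2,1/2)$.
The lens state is then a combination of the $M$ states of Lemma~\ref{lem:bank} with $X=\theta_k$, with coefficients of modulus $M^{-1/2}$.

By that lemma and Eq.~\eqref{eq:G}, the mixer multiplies the $k$-th term by $\ee(M\theta_k^2/2-M/24)$.
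The total error has norm $\sqrt M\,O(\beta T^{37}+1/M)=O(T^{-3})$.
The terms quadratic in $k$ cancel, so the main part has modulus
\[
 \frac1{\sqrt M}\Big|\sum_k\ee\big(k(\vartheta+x/M)\big)\Big|\le\frac1{2\sqrt M\,\dist(\vartheta+x/M)} .
\]
This is at most $1/(2T)$ wherever $\dist(\vartheta+x/M)>T^{-2}$.
The restriction of the state to those configurations therefore has norm $O(1/T)$.
\end{proof}

\section{Output of the first layer}
\label{app:sampler}

Here we prove Proposition~\ref{prop:sampler}.
The events $\Omega_\chi$ are disjoint because the vectors $\kappa^\chi$ are separated by at least $1/4>4T^{-2}$.

For uniformly random spins, the sums $P_i$, $x_i$, and $z_i$ have mean zero and variances $\lesssim T^{134}$, $O(M^3/\beta)=O(T^{86})$, and $O(R/\beta)=O(T^{138})$, respectively.
By Chebyshev's inequality,
\begin{equation}\label{eq:typical}
 \max_i|x_i|\le W-1\quad\text{and}\quad\max_i|z_i|\le R
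\end{equation}
hold except on a fraction $\lesssim T^{-2}$ of the configurations.
By Khintchine's inequality, for each fixed $k$,
\begin{equation}\label{eq:moments}
 \big\|\,|z/R|^k\big\|\lesssim T^{-k},\qquad \big\|\,|p/R|^k\big\|\lesssim T^{-k}.
\end{equation}
Write $U=U_{\rm C}U_{\rm L}U_{\rm A}$ for the mixers of the compensators, the lenses, and the arithmetic bank.

\subsection{Distribution modulo one}

Let $\Pi_\chi$ be the projector onto $\Omega_\chi$.
Since $z$ is an integer vector, $\Pi_\chi$ does not act on the compensators, and we may ignore $U_{\rm C}$.

For fixed lens and compensator spins, the arithmetic bank is in the state of Lemma~\ref{lem:bank} with $X=x+t+z/R$.
Thus $U_{\rm A}\Psi$ differs from $\ee(\Phi(X))\Psi$ by $\lesssim\beta T^{67}=1/T$.
By Eqs.~\eqref{eq:flat} and~\eqref{eq:moments}, replacing $X$ by $x+t$ costs $\lesssim T^{-4}$.
Equations~\eqref{eq:value} and~\eqref{eq:typical} then give
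\begin{equation}\label{eq:afterA}
 \big\|U_{\rm A}\Psi-\ee\big(\Gamma(x+t)/N\big)\Psi\big\|\lesssim1/T .
\end{equation}

Expand $\ee(y/N)=\sum_\chi f_\chi\chi(y)$ on $\Z_N^*$.
The coefficients are normalized Gauss sums: $|f_\chi|^2=N/(N-1)^2$ for nontrivial $\chi$, and $|f_\chi|^2=1/(N-1)^2$ for the trivial one.
In particular,
\begin{equation}\label{eq:gauss}
 \sum_\chi|f_\chi|^2=1,\qquad \sum_\chi\Big||f_\chi|^2-\frac1{2r}\Big|\le\frac1r .
\end{equation}
Let $\Psi_\chi$ be $\ee(-\kappa^\chi\cdot x)$ times the state $\Psi$ taken at $t=0$.
Then
\begin{equation}\label{eq:expand}
 \ee\big(\Gamma(x+t)/N\big)\Psi=\ee(P\cdot t)\sum_\chi f_\chi\,\chi(\Gamma(t))\,\Psi_\chi .
\end{equation}
The unitary factor $\ee(P\cdot t)$ commutes with $U_{\rm L}$ and with every $\Pi_\chi$.

For fixed arithmetic and compensator spins, $\Psi_\chi$ is a product of the states of Lemma~\ref{lem:lens} with $\vartheta_i=P_i+z_i/(RM)-\kappa_i^\chi$.
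When $|z_i|\le R$, the middle term is at most $T^{-6}$ in modulus.
Lemma~\ref{lem:lens}, Eq.~\eqref{eq:typical}, and a union bound give, uniformly in $\chi$,
\begin{equation}\label{eq:single}
 \|(1-\Pi_\chi)U_{\rm L}\Psi_\chi\|^2\lesssim T^{-2}.
\end{equation}
These vectors do not depend on $t$, and $\Gamma(t)$ is uniform.
By the orthogonality of characters,
\[
 \E_t\Big\|\sum_\chi f_\chi\,\chi(\Gamma(t))(1-\Pi_\chi)U_{\rm L}\Psi_\chi\Big\|^2
 =\sum_\chi|f_\chi|^2\,\|(1-\Pi_\chi)U_{\rm L}\Psi_\chi\|^2\lesssim T^{-2}.
\]
By Markov's inequality and Eqs.~\eqref{eq:afterA} and~\eqref{eq:expand}, with probability at least $1-1/T$ over $t$ the state $U_{\rm L}U_{\rm A}\Psi$ differs by $\lesssim T^{-1/2}$ from
\[
 \Xi=\ee(P\cdot t)\sum_\chi f_\chi\,\chi(\Gamma(t))\,\Pi_\chi U_{\rm L}\Psi_\chi .
\]
The projectors are mutually orthogonal, so $\|\Pi_\chi\Xi\|^2=|f_\chi|^2\|\Pi_\chi U_{\rm L}\Psi_\chi\|^2$.
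The Cauchy--Schwarz inequality gives
\[
 \sum_\chi\big|\Pr(\Omega_\chi)-\|\Pi_\chi\Xi\|^2\big|\le2\|U_{\rm L}U_{\rm A}\Psi-\Xi\| .
\]
Together with Eqs.~\eqref{eq:gauss} and~\eqref{eq:single}, this proves the first bound in Eq.~\eqref{eq:sampler}.

\subsection{Second moment}

Fix $t$ and $i$, and write $p_i=\sum_j\mu_ju_j$.
Let $\varphi_j=q|_{u_j=1/2}-q|_{u_j=-1/2}$.
We have
\[
 U^\dagger u_jU=u_j(\cos2\beta-i\sigma_x^j\sin2\beta),\qquad
 \sigma_x^j\Psi=(\cos2\pi\varphi_j-2iu_j\sin2\pi\varphi_j)\Psi .
\]
Since $|\Psi|=1$ pointwise, the measured second moment is given exactly by
\begin{equation}\label{eq:local}
 (\E\,p_i^2)^{1/2}=\|U^\dagger p_iU\Psi\|
 =\Big\|p_i\cos2\beta-\frac{\sin2\beta}2\sum_j\mu_j\big(\sin2\pi\varphi_j+2iu_j\cos2\pi\varphi_j\big)\Big\| .
\end{equation}
We estimate the sum, including its prefactor $\sin(2\beta)/2$, for each group of qubits.

\emph{Arithmetic bank.}
Here $\mu_j=(w_j)_i$ and $\varphi_j=w_j\cdot X+\delta_j$, with $X=x+t+z/R$.
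Differentiating Eq.~\eqref{eq:bank} shows that the sine terms add up to $[\sin(2\beta)/(2\beta)]\,\partial_i\Phi(X)$.
By Eqs.~\eqref{eq:flat} and~\eqref{eq:moments}, this has norm $\lesssim T^{-3}$.
The cosine terms are mutually orthogonal, because $X$ does not depend on the arithmetic spins.
Their sum has norm $\lesssim\beta T^{67}=1/T$.

\emph{The $i$-th lens.}
A qubit of frequency $h$ has $\mu_j=h/M$.
The whole contribution is bounded pointwise by $O(\beta\sum_j\mu_j)=O(\sum_{h\le M^2}1/h)=O(\log T)$.

\emph{The $i$-th compensator.}
By Eqs.~\eqref{eq:q} and~\eqref{eq:p}, $\partial q/\partial z_i=p_i/R$.
A qubit in block $h$ therefore has $\mu_j=h$ and $\varphi_j=\delta_j+hp_i/R+O(1/R)$.
There are $O(R/\beta)$ such qubits, so dropping the $O(1/R)$ terms costs $O(1)$.
Put $\theta=2\pi p_i/R$.
The cosine terms of block $h$ then have modulus at most $2\beta h|\sum_{j\in\text{block}}u_j|$, and hence norm $O(\sqrt{\beta R})=O(T)$.
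By the choice of the block sizes and Eq.~\eqref{eq:bh}, the sine terms add up to
\[
 \frac{R\cos2\beta}{2\pi}\sum_hb_h\sin h\theta+O(1)=p_i\cos2\beta+O\big(R\,|p_i/R|^{71}+1\big).
\]
The leading term cancels the first term in Eq.~\eqref{eq:local}.
By Eq.~\eqref{eq:moments}, the remainder has norm $\lesssim1$.

Adding the three contributions gives $\E\,p_i^2\lesssim T^2$.
Summing over $i$ completes the proof. \qed

\end{document}
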